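\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\Der}{\mathrm{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Almost constant higher-order mean curvature]{Bounded fluxes and soap bubbles with almost constant higher-order mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Santilli's theorem on limits of $C^2$-domains of $\R^{n+1}$ whose $k$-th mean curvatures tend to a constant in $L^1$: such a limit is a finite union of equal balls with disjoint interiors. The proof applies Reilly's identity to a quasilinear torsion problem, chosen so that its boundary flux is bounded regardless of the curvature of the domain. It needs neither varifolds nor currents. It also shows that three of the original hypotheses are superfluous: finite total curvature, convergence of the perimeters and, as Santilli conjectured, the upper bound on the mean curvature.
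\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $E\subseteq\R^{n+1}$ be a bounded open set with $C^2$-boundary and exterior unit normal $\nu_E$. Its \emph{$k$-th mean curvature} $H_{E,k}$ is the $k$-th elementary symmetric polynomial of the principal curvatures of $\partial E$. Thus $H_{E,0}=1$, and $H_{E,k}=\binom nk\rho^{-k}$ for a ball of radius $\rho$. Balls are the only connected sets of this kind on which one of $H_{E,1},\ldots,H_{E,n}$ is constant; see Alexandrov \cite{Ale58}, Ros \cite{Ros87} and Montiel--Ros \cite{MR91}. When $H_{E,k}$ is only close to a constant, several balls may appear, and one asks whether anything else can.

For $k=1$, closeness to a union of balls was proved by Ciraolo and Maggi \cite{CM17} for uniform deviations from a constant, and by Julin and Niinikoski \cite{JN23} for $L^n$-deviations. Related compactness theorems are in \cite{DMMN18,DM19,San26}. Poggesi \cite{Pog25} treats $L^1$-deviations, with constants that depend on a pointwise lower bound for the mean curvature. From his result Gavitone, Masiello, Paoli and Poggesi \cite{GMPP25} derive estimates for every $k$, for domains that are $k$-convex at every point.

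Santilli \cite{San24} considered $k\ge2$ when both the deviation and the convexity conditions are controlled only in $L^1$. His argument combines normal cycles, the regularity and second-order rectifiability of varifolds, and the Heintze--Karcher inequality for closed sets of \cite{HS22}. Our purpose is to prove his theorem by classical means.

\subsection{The main theorem}
We write $|E|$ for the volume and $P(E)=\Hn(\partial^\ast E)$ for the perimeter of $E$, and $f^\pm=\max\{\pm f,0\}$. Convergence \emph{in volume} of $\Omega_\ell$ to $\Omega$ means $|\Omega_\ell\triangle\Omega|\to0$. The following terminology comes from \cite{San24}.

\begin{definition}
Open sets $\Omega_\ell\subseteq\R^{n+1}$ with $C^2$-boundary form a \emph{compactly supported} sequence if one ball $B_R=B_R(0)$ contains them all. The sequence is \emph{asymptotically $j$-mean convex} if
\[
\int_{\partial\Omega_\ell}(H_{\Omega_\ell,i})^-\,d\Hn\to0\qquad\text{for }1\le i\le j .
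\]
For $j=0$ this condition is empty.
\end{definition}

\begin{theorem}\label{main}
Let $n\ge2$, $1\le k\le n$ and $\lambda\in\R$. Assume that the sequence $\Omega_\ell\subseteq\R^{n+1}$ is compactly supported and asymptotically $(k-1)$-mean convex, that it converges in volume to a set $\Omega$ with $|\Omega|>0$, and that
\begin{equation}\label{hp}
\int_{\partial\Omega_\ell}|H_{\Omega_\ell,k}-\lambda|\,d\Hn\to0 .
\end{equation}

Then $\lambda=\binom nk\rho^{-k}$ for some $\rho>0$. Up to a null set, $\Omega$ is the union of finitely many closed balls of radius $\rho$ with disjoint interiors, and
\begin{equation}\label{conclusion}
\lim_{\ell\to\infty}P(\Omega_\ell)=P(\Omega)=\frac{(n+1)|\Omega|}{\rho}.
\end{equation}
\end{theorem}

If $|\Omega|=0$, the limit is the empty union of balls and there is no radius to determine. This trivial case is set aside in \cite{San24} as well.

\begin{remark}
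Theorem \ref{main} contains \cite[Theorem 1.1]{San24}. There $k\ge2$, and it is assumed in addition that
\[
P(\Omega_\ell)\to P(\Omega),\qquad \sup_\ell\int_{\partial\Omega_\ell}A_{\Omega_\ell}^n\,d\Hn<\infty,\qquad \Hn(\{H_{\Omega_\ell,1}\ge M\})\to0
\]
for some $M>0$, where $A_{\Omega_\ell}$ is the norm of the second fundamental form. That the last assumption can be dropped is conjectured in \cite[Section 1.2]{San24}.
\end{remark}

\subsection{Method of proof and organization of the paper}
All computations with curvature are made on the sets $\Omega_\ell$, so no notion of curvature is needed for $\Omega$. Section \ref{sec prelim} states the classical facts that we use.

In Section \ref{sec mink} the Minkowski identities reduce the hypotheses to two properties: asymptotically, $H_{\Omega_\ell,1}\ge n/\rho$ in the $L^1$ sense, and $\rho P(\Omega_\ell)\le(n+1)|\Omega_\ell|$. This is an approximate form of Ros's reduction \cite{Ros87}. The induction that excludes $\lambda=0$ is adapted from \cite{San24}.

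Section \ref{sec HK} contains the new idea. If $\Delta u=n+1$ in $E$ and $u=0$ on $\partial E$, Reilly's identity \cite{Rei77}, in the form given by Magnanini and Poggesi \cite{MP19}, controls $\Der^2u-I$ by the integral of $(n/\rho-H_{E,1})|\nabla u|^2$ over $\partial E$. An $L^1$-bound on the first factor is useful only if $|\nabla u|$ is bounded, and in \cite{Pog25} this comes from the pointwise lower bound on $H_{E,1}$. In our setting there is no such gradient bound. For example, the sets $B_1\setminus\overline{B}_\varepsilon$, $\varepsilon\to0$, satisfy all the hypotheses of \cite{San24} when $k<n$, and $|\nabla u|$ has order $1/\varepsilon$ on the small sphere.

We therefore solve $\dv a(\nabla u)=n+1$, with a nonlinearity $a$ \emph{that depends on the domain}. It is the identity on the unit ball and then grows very slowly over a long range. The gradient may still be large, but an explicit barrier bounds the flux $X=a(\nabla u)$ on $\partial E$, and only the flux enters Reilly's identity. (Identities of this type for a fixed nonlinear operator are known; see \cite{CS09} and, for the soap bubble theorem, \cite{CF20}.) Compactness in $BV$ then gives a limit field with $\Der X=I$, which identifies the balls. Section \ref{sec proof} combines the two steps.

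\section{Preliminaries}\label{sec prelim}

We omit $dx$ and $d\Hn$ from volume and boundary integrals. For a vector field $X$ we write $(\Der X)_{ij}=\partial_jX_i$. Matrices carry the Hilbert--Schmidt norm, and smooth means $C^\infty$. In this section $E\subseteq\R^{n+1}$ is a bounded open set with smooth boundary.

\subsection{Functions of bounded variation}
See \cite[Chapter 3]{AFP00}. The gradient of a Lipschitz function vanishes almost everywhere on each of its level sets. If $f$ is Lipschitz on $\overline E$, the distributional gradient of its extension by zero is the sum of $\nabla f\,dx$ on $E$ and $-f\nu_E\,d\Hn$ on $\partial E$. A bounded sequence in $BV(\R^{n+1})$ with supports in a fixed ball has a subsequence converging in $L^1$ and almost everywhere. The perimeter is lower semicontinuous under convergence in volume.

\subsection{Minkowski identities}
Put $h_{E,i}=H_{E,i}/\binom ni$. By \cite{Hsi54} and the divergence theorem,
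\begin{equation}\label{mink}
\int_{\partial E}h_{E,i-1}=\int_{\partial E}h_{E,i}\;x\cdot\nu_E\quad(1\le i\le n),\qquad \int_{\partial E}x\cdot\nu_E=(n+1)|E| .
\end{equation}

\subsection{The Dirichlet problem}\label{dirichlet}
Let $a:\R^{n+1}\to\R^{n+1}$ be smooth, with $\Der a(p)$ symmetric and positive definite for all $p$, and with $a(p)=p$ for large $|p|$. Then the uniformly elliptic problem
\begin{equation}\label{pde}
\dv a(\nabla u)=n+1\quad\text{in }E,\qquad u=0\quad\text{on }\partial E
\end{equation}
has a solution $u\in C^\infty(\overline E)$. This is \cite[Theorem 15.11]{GT01} together with Schauder regularity \cite[Theorem 6.19]{GT01}, applied on each of the finitely many components of $E$. We use only the existence of $u$, and none of the estimates of that theory.

\section{Minkowski identities and a lower bound for the mean curvature}\label{sec mink}

For $y\in\R^m$ define the normalized symmetric functions $e_i(y)$ by
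\[
\prod_{j=1}^m(t+y_j)=\sum_{i=0}^m\binom mi e_i(y)\,t^{m-i}.
\]
Thus $h_{E,i}$ is $e_i$ evaluated at the principal curvatures. We need two of Maclaurin's inequalities in a form that tolerates small errors, with no bound on the vector.

\begin{lemma}\label{maclaurin}
Let $1\le k\le n$ and $\varepsilon>0$. There is $\delta>0$ such that every $\kappa\in\R^n$ with
\begin{equation}\label{good}
e_i(\kappa)\ge-\delta\quad(1\le i<k),\qquad |e_k(\kappa)-1|\le\delta
\end{equation}
satisfies $e_1(\kappa)\ge1-\varepsilon$ and $e_{k-1}(\kappa)\ge1-\varepsilon$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. Differentiate $\prod_j(t+\kappa_j)$ exactly $n-k$ times. By Rolle's theorem the roots remain real, which gives $y\in\R^k$ with $e_i(y)=e_i(\kappa)$ for $i\le k$. It is therefore enough to show that every sequence $y^m\in\R^k$ with
\begin{equation}\label{seq}
\liminf_m e_i(y^m)\ge0\quad(1\le i<k),\qquad e_k(y^m)\to1
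\end{equation}
satisfies $\liminf e_1(y^m)\ge1$ and $\liminf e_{k-1}(y^m)\ge1$.

Suppose that $e_1(y^m)\to b\in[0,1)$ along a subsequence. Since $|y|^2=k^2e_1(y)^2-k(k-1)e_2(y)$, this subsequence is bounded. Let $y$ be one of its limit points. Then all $e_i(y)$ are nonnegative and $e_k(y)=1$. So $\prod_j(t+y_j)$ has no root $t\ge0$, that is, all $y_j$ are positive. The arithmetic-geometric mean inequality gives $b\ge1$, a contradiction.

For large $m$ the entries of $y^m$ are nonzero, and the vector $z^m$ of their reciprocals has $e_i(z^m)=e_{k-i}(y^m)/e_k(y^m)$. Hence $z^m$ also satisfies \eqref{seq}, and the first assertion for $z^m$ is the second one for $y^m$.
\end{proof}

\begin{lemma}\label{reduction}
Assume the hypotheses of Theorem \ref{main}, with $\partial\Omega_\ell$ smooth. Then $\lambda=\binom nk\rho^{-k}$ for some $\rho>0$, and
\begin{equation}\label{reduced}
\limsup_{\ell\to\infty}\rho P(\Omega_\ell)\le(n+1)|\Omega|,\qquad \int_{\partial\Omega_\ell}\Big(\frac n\rho-H_{\Omega_\ell,1}\Big)^+\to0 .
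\end{equation}
\end{lemma}

\begin{proof}
Write $h_i=h_{\Omega_\ell,i}$ and $\mu=\lambda/\binom nk$. All integrals are over $\partial\Omega_\ell$, where $|x|\le R$. By \eqref{mink} and \eqref{hp},
\begin{equation}\label{limit mink}
\int h_{k-1}=\mu(n+1)|\Omega_\ell|+\int(h_k-\mu)\,x\cdot\nu_{\Omega_\ell}\to\mu(n+1)|\Omega| .
\end{equation}
Since $\int h_{k-1}^-\to0$, we get $\mu\ge0$. Moreover, if $\int|h_i|\to0$ for some $1\le i\le k$, then
\[
\int|h_{i-1}|=\int h_i\;x\cdot\nu_{\Omega_\ell}+2\int h_{i-1}^-\to0 .
\]
If $\mu$ were zero, we could descend from $i=k$ and obtain $P(\Omega_\ell)=\int h_0\to0$. This is impossible, because $(n+1)|\Omega_\ell|\le RP(\Omega_\ell)$ and $|\Omega|>0$. Thus $\mu=\rho^{-k}$ with $\rho>0$, and after a dilation we may assume $\rho=\mu=1$. In particular $\int h_j^-\to0$ for all $0\le j\le k$.

Fix $\varepsilon\in(0,1)$, take $\delta$ from Lemma \ref{maclaurin}, and let $S_\ell\subseteq\partial\Omega_\ell$ be the set where the principal curvatures violate \eqref{good}. Chebyshev's inequality gives $\Hn(S_\ell)\to0$. So, for $j\in\{1,k-1\}$,
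\begin{equation}\label{deficit}
\int(1-h_j)^+\le\varepsilon P(\Omega_\ell)+\Hn(S_\ell)+\int h_j^-=\varepsilon P(\Omega_\ell)+o(1).
\end{equation}
Taking $j=k-1$ and using \eqref{limit mink}, we find
\[
P(\Omega_\ell)\le\int h_{k-1}+\int(1-h_{k-1})^+\le(n+1)|\Omega|+\varepsilon P(\Omega_\ell)+o(1).
\]
As $\varepsilon$ is arbitrary, the first part of \eqref{reduced} follows. The perimeters are therefore bounded, and \eqref{deficit} with $j=1$ gives the second part.
\end{proof}

\section{A Heintze--Karcher type inequality without mean convexity}\label{sec HK}

The following vector field replaces the gradient of the torsion function. The bound in (b) does not depend on the curvature of $\partial E$.

\begin{lemma}\label{field}
Let $E\subseteq\R^{n+1}$ be a nonempty open set with smooth boundary and $\diam E\le1/2$. There is $X\in C^\infty(\overline E,\R^{n+1})$ such that
\begin{enumerate}
\item[(a)] $\dv X=n+1$ in $E$;
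\item[(b)] $X=g\,\nu_E$ on $\partial E$, with $0\le g\le4$;
\item[(c)] $\tr\big((\Der X-I)^2\big)$ is nonnegative in $E$, and equals $|\Der X-I|^2$ where $|X|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r\in(0,1/2)$ so that $E$ has an exterior tangent ball of radius $r$ at every boundary point, and set
\[
\gamma(s)=4(r/s)^n-s .
\]
Then $\gamma\ge-1$ on $[r,1]$ and $3<\gamma(r)<4$. Choose $\delta\in(0,1/2)$ with $\gamma\ge2$ on $[r,r+\delta]$. Next choose a smooth odd function $\alpha:\R\to\R$ such that
\[
\alpha'>0,\qquad \alpha(t)=t\ \text{ for $|t|\le1$ and for large $|t|$},\qquad \alpha(1/\delta)=2 .
\]
Put $a(p)=\alpha(|p|)\,p/|p|$ and $a(0)=0$. This map is the identity on the unit ball, and for $p\neq0$ the matrix $\Der a(p)$ is symmetric with positive eigenvalues $\alpha'(|p|)$ and $\alpha(|p|)/|p|$. Let $u\in C^\infty(\overline E)$ solve \eqref{pde} and define $X=a(\nabla u)$. Then (a) holds.

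With $A=\Der a(\nabla u)$, the matrix $\Der X=A\,\Der^2u$ is similar to the symmetric matrix $A^{1/2}\,\Der^2u\,A^{1/2}$. Its eigenvalues are therefore real, and $\tr((\Der X-I)^2)\ge0$. Where $|X|<1$ we have $|\nabla u|<1$, so $\Der X=\Der^2u$ is symmetric. This proves (c).

Since $u=0$ on $\partial E$, there we have $X=g\nu_E$ with $g=\alpha(\partial_\nu u)$. Fix $x_0\in\partial E$ and let $z=x_0+r\nu_E(x_0)$, so that $r\le|x-z|\le1$ on $\overline E$. Define
\[
w(x)=-\int_r^{|x-z|}\alpha^{-1}(\gamma(s))\,ds\qquad(x\in\overline E).
\]
The integrand is at least $1/\delta$ on $[r,r+\delta]$ and at least $-1$ on $[r+\delta,1]$. Hence $w\le0$ on $\overline E$, while $w(x_0)=0$. Moreover
\[
a(\nabla w)=-\gamma(|x-z|)\frac{x-z}{|x-z|}=(x-z)-4r^n\frac{x-z}{|x-z|^{n+1}},
\]
so $\dv a(\nabla w)=n+1$. The functions $(w-u)^+$ and $u^+$ vanish on $\partial E$. Testing the equations with them gives
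\[
\int_{\{w>u\}}\big(a(\nabla w)-a(\nabla u)\big)\cdot(\nabla w-\nabla u)=0,\qquad \int_{\{u>0\}}a(\nabla u)\cdot\nabla u\le0 .
\]
As $a$ is strictly monotone, it follows that $w\le u\le0$ in $E$. Both $w$ and $u$ vanish at $x_0$, so
\[
0\le\partial_\nu u(x_0)\le\partial_\nu w(x_0)=\alpha^{-1}(\gamma(r)).
\]
Applying $\alpha$ we obtain $0\le g(x_0)\le\gamma(r)<4$, which is (b).
\end{proof}

\begin{theorem}\label{HK}
Let $E$, $X$ and $g$ be as in Lemma \ref{field}. For every $\rho>0$,
\begin{multline}\label{HK eq}
\int_{\{|X|<1\}}|\Der X-I|^2+\frac n\rho\int_{\partial E}(g-\rho)^2\\
\le16\int_{\partial E}\Big(\frac n\rho-H_{E,1}\Big)^++n\big(\rho P(E)-(n+1)|E|\big).
\end{multline}
\end{theorem}

\begin{proof}
This is Reilly's computation, arranged as in \cite{MP19}. Let $W=(\dv X)X-(\Der X)X$. By (a),
\[
\dv W=(\dv X)^2-\tr\big((\Der X)^2\big)=n(n+1)-\tr\big((\Der X-I)^2\big).
\]
By (b), on $\partial E$ we have
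\[
W\cdot\nu_E=g\big(\dv X-\nu_E\cdot(\Der X)\nu_E\big)=g\,\dv_{\partial E}(g\nu_E)=g^2H_{E,1}.
\]
The divergence theorem for $W$ gives
\[
\int_E\tr\big((\Der X-I)^2\big)=n(n+1)|E|-\int_{\partial E}g^2H_{E,1}.
\]
For $X$ it gives $\int_{\partial E}g=(n+1)|E|$, and therefore
\[
\frac n\rho\int_{\partial E}(g-\rho)^2=\frac n\rho\int_{\partial E}g^2-2n(n+1)|E|+n\rho P(E).
\]
Add the last two identities, and use (c) and $g^2\le16$.
\end{proof}

If $H_{E,1}\ge n/\rho$ everywhere, \eqref{HK eq} yields the Heintze--Karcher bound $(n+1)|E|\le\rho P(E)$. We now describe the sequences for which the right-hand side of \eqref{HK eq} tends to zero.

\begin{corollary}\label{rigidity}
Let $\Omega_\ell$ be a compactly supported sequence of open sets with smooth boundary, converging in volume to a set $\Omega$ with $|\Omega|>0$. If \eqref{reduced} holds for some $\rho>0$, then $\Omega$ is, up to a null set, a finite union of disjoint open balls of radius $\rho$.
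\end{corollary}

\begin{proof}
After a dilation, $\Omega_\ell\subseteq B_{1/4}$ and $\rho\le1/2$. By \eqref{reduced}, $L=\sup_\ell P(\Omega_\ell)$ is finite. Let $X_\ell$ and $g_\ell$ be given by Lemma \ref{field} for $\Omega_\ell$. Sets defined by a condition on $X_\ell$ are understood to be subsets of $\Omega_\ell$. By \eqref{reduced}, \eqref{HK eq} and the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\varepsilon_\ell:=\int_{\{|X_\ell|<1\}}|\Der X_\ell-I|+\int_{\partial\Omega_\ell}|g_\ell-\rho|\to0 .
\end{equation}

\emph{Step 1: for $0<s<\rho$ we have}
\begin{equation}\label{tail}
s\,\big|\{|X_\ell|>s\}\big|\le4\varepsilon_\ell+4L(\rho-s).
\end{equation}
Consider the Lipschitz function $\psi=(\min\{|X_\ell|,1\}-s)^+$. Almost everywhere, $\dv(\psi X_\ell)$ equals $0$ on $\{|X_\ell|\le s\}$ and equals $(n+1)(1-s)\ge s$ on $\{|X_\ell|\ge1\}$. On $\{s<|X_\ell|<1\}$,
\[
\dv(\psi X_\ell)=(n+1)\psi+\frac{X_\ell\cdot(\Der X_\ell)X_\ell}{|X_\ell|}\ge s-|\Der X_\ell-I| .
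\]
On $\partial\Omega_\ell$ the normal component of $\psi X_\ell$ is $\psi g_\ell\le4(|g_\ell-\rho|+\rho-s)$. The divergence theorem now gives \eqref{tail}.

\emph{Step 2: passage to the limit.} On $\Omega_\ell$ define
\[
v_\ell=\tfrac12\big(\rho^2-|X_\ell|^2\big)^+,\qquad Z_\ell=\mathbf 1_{\{|X_\ell|<\rho\}}X_\ell,\qquad Y_\ell=v_\ell X_\ell=v_\ell Z_\ell,
\]
and extend these uniformly bounded functions by zero. Both $v_\ell$ and $Y_\ell$ are Lipschitz on $\Omega_\ell$, and their boundary values are at most $|g_\ell-\rho|$ in norm. Almost everywhere in $\Omega_\ell$,
\[
\nabla v_\ell=-(\Der X_\ell)^TZ_\ell,\qquad \Der Y_\ell=v_\ell\,\Der X_\ell+Z_\ell\otimes\nabla v_\ell .
\]
Since $v_\ell$ and $Z_\ell$ vanish where $|X_\ell|\ge\rho$, \eqref{small} shows that, as distributions on $\R^{n+1}$,
\begin{equation}\label{approx system}
\nabla v_\ell=-Z_\ell+O(\varepsilon_\ell),\qquad \Der Y_\ell=v_\ell I-Z_\ell\otimes Z_\ell+O(\varepsilon_\ell).
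\end{equation}
Here $O(\varepsilon_\ell)$ denotes a measure of total variation at most $C(n)\varepsilon_\ell$. Thus $v_\ell$ and $Y_\ell$ are bounded in $BV$. Along a subsequence, $v_\ell\to v$, $Y_\ell\to Y$ and $\mathbf 1_{\Omega_\ell}\to\mathbf 1_\Omega$ almost everywhere.

Clearly $v\ge0$, and $v=0$ almost everywhere outside $\Omega$. For each $s\in(0,\rho)$, almost every point of $\Omega\cap\{v=0\}$ belongs to $\{|X_\ell|>s\}$ for all large $\ell$. By Fatou's lemma and \eqref{tail}, $|\Omega\cap\{v=0\}|\le4L(\rho-s)/s$. Letting $s\uparrow\rho$, we see that $U=\{v>0\}$ coincides with $\Omega$ up to a null set.

It follows that $Z_\ell\to Z$ almost everywhere, where $Z=Y/v$ on $U$ and $Z=0$ elsewhere. Also $v=\frac12(\rho^2-|Z|^2)$ almost everywhere on $U$. By dominated convergence, \eqref{approx system} becomes
\begin{equation}\label{system}
\nabla v=-Z,\qquad \Der Y=vI-Z\otimes Z\qquad\text{in the sense of distributions on }\R^{n+1}.
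\end{equation}

\emph{Step 3: the balls.} The right-hand sides of \eqref{system} are bounded, so we may take $v$ and $Y$ Lipschitz on $\R^{n+1}$. Then $U$ is open, $Z=Y/v$ is locally Lipschitz on $U$, and
\[
\Der Z=\frac{\Der Y-Z\otimes\nabla v}{v}=I\qquad\text{almost everywhere in }U .
\]
On each connected component $U'$ of $U$ we therefore have $Z=x-c$ and $v=\frac12(\rho^2-|x-c|^2)$ for some $c\in\R^{n+1}$. In particular $U'\subseteq B_\rho(c)$. Since $v$ is continuous and vanishes on $\partial U'$, we also have $\partial U'\subseteq\partial B_\rho(c)$. Hence $U'=B_\rho(c)$. Finally, $U$ has finite volume, so it has finitely many components.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

We may assume that the boundaries are smooth. Indeed, for fixed $\ell$, mollifying a $C^2$ defining function of $\Omega_\ell$ gives smooth open subsets of $B_{R+1}$ that converge to $\Omega_\ell$ in volume and whose boundaries converge to $\partial\Omega_\ell$ in $C^2$. Choose one of them such that the volume of its symmetric difference with $\Omega_\ell$, the change in perimeter, and the changes in the curvature integrals of the hypotheses are all less than $1/\ell$. Replacing $\Omega_\ell$ by this set affects neither the hypotheses nor the conclusion.

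By Lemma \ref{reduction}, $\lambda=\binom nk\rho^{-k}$ with $\rho>0$, and \eqref{reduced} holds. By Corollary \ref{rigidity}, $\Omega$ is, up to a null set, a finite union of balls of radius $\rho$ with disjoint interiors. Any two of the bounding spheres share at most one point, so $\rho P(\Omega)=(n+1)|\Omega|$. Lower semicontinuity of the perimeter and \eqref{reduced} then give
\[
P(\Omega)\le\liminf_{\ell\to\infty}P(\Omega_\ell)\le\limsup_{\ell\to\infty}P(\Omega_\ell)\le\frac{(n+1)|\Omega|}{\rho}=P(\Omega),
\]
which is \eqref{conclusion}. \qed

\end{document}
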